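# Discretely self-similar blowup for a wave maps type equation without symmetry: sharp stability, the blowup threshold, and robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glogić, Hilditch and Wallauch proved finite-codimension stability of a countable family of discretely self-similar blowup solutions of a wave maps type equation, under radial symmetry when $d\ge2$. We classify all smooth discretely self-similar solutions and prove their stability without symmetry in every dimension, with exact codimension, optimal Sobolev exponent and optimal rate. We show that the ground state is generic for large data, and that the $n$-th radial solution occurs at the blowup threshold exactly when $n$ is even. Finally, the ground state remains stable when the data leave the circle or the equation is perturbed.

## 1. Introduction

Let $d\ge1$ and $\Box=-\partial_t^2+\Delta$. We study
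$$\Box U+(U_1+U_2,\;U_2-U_1)\,\partial^\alpha U\cdot\partial_\alpha U=0. \tag{1}$$
Except in Theorem 4, $U$ takes values in $\mathbb S^1\subset\mathbb R^2$. Solutions are $C^1$ distributional solutions.

Write $z=(t,x)$, with Euclidean norm $|z|$. Put $v[t]=(v,\partial_tv)(t,\cdot)$ and $\mathcal H^s=H^s\times H^{s-1}$. Data are given at $t=-1$, by the angle data $\Theta=(f,g)=\theta[-1]$, where $U=(\sin\theta,\cos\theta)$. For $z_0=(T,x_0)$ with $T>-1$, set
$$K=\{t<0,\ |x|\le -t\},\qquad K_{z_0}=(z_0+K)\cap\{t\ge-1\}.$$
We measure convergence at time $t=T-h$ in the scale-invariant norm
$$\|V\|_{z_0,h}=\big\|V(z_0+h\,\cdot)[-1]\big\|_{\mathcal H^s(B_1)}.$$
With $d\eta$ the uniform probability measure on $\mathbb S^{d-1}$, let
$$E(u)=(\sin\log u,\cos\log u),\qquad P_n(t,x)=\int_{\mathbb S^{d-1}}(x\cdot\eta-t)^n\,d\eta .$$
The maps $E(P_n)$, $n\ge1$, are the discretely self-similar (DSS) solutions of [GHW]. The ground state is $E(P_1)=E(-t)$.

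### 1.1 Previous results

Suárez Fernández, Vicente and Hilditch [SVH] built (1) from the linear wave equation, using Nirenberg's transformation [K]. They argued by Taylor expansion that spherical threshold solutions in $d=3$ approach the profile $P_2$, and observed that nonspherical ones form a family. Liu and Raees [LR] found the one-dimensional profiles for the angle equation. They proved stability for $d=n=1$ at regularity $s\ge5$, with rate $h^{1-\varepsilon}$.

The strongest results I know are those of Glogić, Hilditch and Wallauch [GHW]. They prove stability of $E(P_n)$:

- for $d\ge2$, under **radial** perturbations with $s=2n+\lceil d/2\rceil+1$, with codimension $n-1$;
- for $d=1$, with $s=n+2$ and codimension $\max(2n-3,0)$.

Their rate is $h^{1/2}$, and they remark that their method gives $h^{1-\varepsilon}$. They exclude continuously self-similar blowup for $d=1$ and in the radial class. They expect the excited solutions to lie at the blowup threshold, and leave this open.

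Stability without symmetry is known for continuously self-similar blowup of wave maps into spheres [DM], and for ODE blowup with power nonlinearities [O, KL]. Perturbed spherical targets are treated in [DSW]. These works do not cover (1) or DSS blowup.

### 1.2 New results

A *wave* is a solution of $\Box u=0$. Let $\mathcal W_m$ be the space of real homogeneous polynomial waves of degree $m$. For $n\geq1$ put
$$\mathcal W_{<n}=\bigoplus_{m<n}\mathcal W_m,\qquad \mathcal C_n=\{P\in\mathcal W_n:\ P>0\text{ on }K\}.$$
The set $\mathcal C_n$ is an open convex cone containing $P_n$.

**Theorem 1 (classification).** *Let $U:K\to\mathbb S^1$ be a smooth nonconstant solution of (1), and let $\lambda>1$. Then $U(\lambda\,\cdot)=U$ if and only if $U=E(P)$ with $P\in\mathcal C_n$ and $n\log\lambda\in2\pi\mathbb Z$ for some $n\ge1$. In particular, no such $U$ is continuously self-similar.*

We say that $U$ *blows up at $z_0$ with profile $Q\in\mathcal C_m$* if it exists on $K_{z_0}$ and $U(z_0+z)-E(Q(z))\to0$ as $z\to0$ in $K$. The profile is determined up to a factor in $e^{2\pi\mathbb Z}$.

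Fix $P\in\mathcal C_n$, and $R>1$ with $P(-1,\cdot)>0$ on $\overline{B_R}$. Put $\Theta_P=(\log P)[-1]$. Choose a complement $Z\subset\mathbb R^{1+d}$ of $\{v:\partial_vP=0\}$, and a complement $Y\subset\mathcal W_{<n}$ of $\{\partial_vP:v\in Z\}$. For $\nu=s-n-d/2>0$ and $0<h\le2$, define
$$\omega(h)=\begin{cases}h^\nu,&\nu<1,\\ h\sqrt{\log(4/h)},&\nu=1,\\ h,&\nu>1.\end{cases}$$

**Theorem 2 (sharp stability without symmetry).** *Let $d,n\ge1$, $P\in\mathcal C_n$, and let $s>n+d/2$ be real. There are $\rho,c,C>0$ and a neighbourhood $\mathcal U$ of $\Theta_P$ in $\mathcal H^s(B_R)$ with the following properties. Let $\mathcal M$ be the set of all $\Theta\in\mathcal U$ whose solution blows up at some $z_0\in Z$, $|z_0|<\rho$, with a profile of degree at least $n$. Write $\delta=\|\Theta-\Theta_P\|_{\mathcal H^s(B_R)}$.*

*(a) $\mathcal M$ is a $C^1$ submanifold of codimension $\dim Y$. For every $\Theta$ with $\delta$ small, there is a unique small $q\in Y$ with $\Theta-(q/P)[-1]\in\mathcal M$, and $|q|\le C\delta$.*

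*(b) For $\Theta\in\mathcal M$, the point $z_0=(T,x_0)$ is unique. There is $Q\in\mathcal C_n$ with $|z_0|+|Q-P|\le C\delta$ and*
$$\|U-E(Q(\cdot-z_0))\|_{z_0,h}\le C\delta\,\omega(h),\qquad 0<h\le1+T. \tag{2}$$

*(c) The rate is optimal. For all small $\delta_1>0$ and all $h\in(0,1]$, there is $\Theta\in\mathcal M$ with $\delta\le\delta_1$ for which the left side of (2) is at least $c\delta_1\omega(h)$.*

*(d) The range of $s$ is optimal. For every $Q\in\mathcal C_n$, however far from $P$, there are smooth data arbitrarily close to $\Theta_P$ in $\mathcal H^{n+d/2}(B_R)$ that blow up at $0$ with profile $Q$.*

*The examples in (c) and (d) are radial if $P$ and $Q$ are.*

For $P_1$, take $Z$ to be the time axis. Then $Y=0$, so the ground state is stable. For $n\ge2$, the derivatives $\partial_tP_n=-nP_{n-1}$ and $\partial_iP_n=x_ir^{-1}\partial_rP_n$ are linearly independent, so $Z=\mathbb R^{1+d}$. Counting polynomial Cauchy data at $t=0$ gives the codimension
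$$\binom{n+d-1}{d}+\binom{n+d-2}{d}-(d+1).$$
This equals $1$ for $n=2$ in every dimension, and $2n-3$ for $d=1$.

To recover the radial theorem of [GHW], choose $Y\supset\mathcal W_{<n-1}$ rotation invariant. For radial data, uniqueness forces $x_0=0$, $Q\in\mathbb R_+P_n$ and $q\in\operatorname{span}(P_0,\dots,P_{n-2})$. At the exponents used in [GHW] we get $\omega(h)=h$.

The larger family of profiles is needed without symmetry. For $n,d\ge2$ we have $\dim\mathcal C_n>d+1$, whereas the orbit of $P_n$ under Lorentz transformations and scaling has dimension at most $d+1$.

For large data, use the space of angle data $X^s=H^s(\mathbb R^d)\times(H^{s-1}\cap L^1)(\mathbb R^d)$. Let $\mathcal G\subset X^s$ be the data whose solutions exist for all $t\ge-1$, and let $\mathcal B$ be its complement. The *threshold* is $\mathcal T=\mathcal B\cap\overline{\mathcal G}$.

**Theorem 3 (generic blowup and the threshold).**

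*(a) Let $s>1+d/2$. On a dense subset of $\mathcal B$ that is open in $X^s$, every singular point at the first blowup time has a profile in $\mathbb R_+P_1$.*

*(b) Let $P\in\mathcal C_n$ and $s>n+d/2$. If $P$ takes a negative value on $\mathbb R^{1+d}$, all data that blow up with profile $P$ lie in the interior of $\mathcal B$. If $P>0$ on $\mathbb R^{1+d}\setminus\{0\}$, some $C_c^\infty$ datum in $\mathcal T$ has solution $E(P)$ on $K_0$. In particular, $P_n$ occurs at the threshold if and only if $n$ is even.*

*(c) Let $d\ge2$ and $s>2+d/2$. A relatively open dense subset of $\mathcal T$ is a $C^1$ hypersurface. Its solutions have exactly one singular point, with a profile in $\mathcal C_2$.*

So the expectation in [GHW] is true for even $n$ and false for odd $n$.

Theorems 1–3 use Nirenberg's transformation. The last result applies where that transformation is unavailable. Consider
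$$\Box U+\Gamma(U)(\partial^\alpha U,\partial_\alpha U)=0, \tag{3}$$
where $\Gamma$ is a smooth field of symmetric bilinear maps $\mathbb R^2\times\mathbb R^2\to\mathbb R^2$ on an open subset of $\mathbb R^2$. Equation (1) without the constraint $|U|=1$ is the case $\Gamma_0(U)(a,b)=(a\cdot b)(U_1+U_2,U_2-U_1)$.

A *loop* is a nonconstant solution $\gamma(\sigma)$, $\sigma>0$, of $\gamma''+\Gamma(\gamma)(\gamma',\gamma')=0$ with $\gamma(\sigma/\lambda)=\gamma(\sigma)$ for some $\lambda>1$. By the chain rule, $\gamma(P)$ is then a DSS solution of (3) for every $P\in\mathcal C_n$.

The Jacobi fields along $\gamma$, that is, the solutions of the linearized ODE, form a four-dimensional space. On it, the map $M_0:V\mapsto V(\cdot/\lambda)$ has eigenvectors $\gamma'$ and $\sigma\gamma'$, with eigenvalues $\lambda$ and $1$. Call $\gamma$ *attracting* if the other two eigenvalues have modulus less than $1$.

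**Theorem 4 (robustness).**

*(a) $E$ is an attracting loop of $\Gamma_0$. Every $\Gamma$ sufficiently $C^1$-close to $\Gamma_0$ near $\mathbb S^1$ has an attracting loop. Every loop of the Levi-Civita connection of a Lorentzian metric is attracting.*

*Now let $\gamma$ be any attracting loop, and let $d\ge1$.*

*(b) Let $s>1+d/2$ and $R>1$. There are $C,\varepsilon>0$ such that all $\mathbb R^2$-valued data at sufficiently small distance $\delta$ from $\gamma(P_1)[-1]$ in $\mathcal H^s(B_R)$ have a solution on a cone $K_{z_0}$, $z_0=(T,0)$. For some $Q\in\mathcal C_1$,*
$$|T|+|Q-P_1|\le C\delta,\qquad \|U-\gamma(Q(\cdot-z_0))\|_{z_0,h}\le C\delta h^\varepsilon\quad(0<h\le1+T).$$

*(c) Let $P\in\mathcal C_n$ and $s>n+d/2$. There is a $C^1$ manifold of finite codimension through $\gamma(P)[-1]$ in $\mathcal H^s(B_1)$ whose solutions exist on $K_0$ and satisfy $\|U-\gamma(P)\|_{0,h}\lesssim h^\varepsilon$ for some $\varepsilon>0$.*

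I do not compute the codimension in (c). Theorem 4 covers "model 4" of [SVH], studied there numerically, for parameters near $1$.

It also gives stable DSS blowup for genuine wave maps into a compact Lorentzian surface. The Clifton–Pohl torus is $(\mathbb R^2\setminus0)/(p\sim2p)$ with the metric $2\,da\,db/(a^2+b^2)$. It has the loop $(1/\sigma,0)$, which lies in the annular chart $\{a>0\}/\!\sim$.

## 2. Linear tools

### 2.1 The transformation

On a convex set, a $C^1$ map into $\mathbb S^1$ has the form $E(u)$, with $u=e^\theta>0$ unique up to a factor in $e^{2\pi\mathbb Z}$. The left side of (1) equals
$$(\Box\theta+\partial^\alpha\theta\,\partial_\alpha\theta)(\cos\theta,-\sin\theta)=u^{-1}\Box u\,(\cos\theta,-\sin\theta).$$
This holds in distributions for $u\in C^1$. Hence the solution with angle data $(f,g)$ exists on a cone or slab exactly when the wave $u$ with data $(e^f,ge^f)$ is positive there. It is then unique and equals $E(u)$. It is smooth if the data are.

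Suppose it blows up at $z_0$ with profile $Q$. Then $\log(u(z_0+z)/Q(z))$ approaches $2\pi\mathbb Z$. By connectedness we can normalize $Q$ so that
$$u(z_0+z)/Q(z)\to1\qquad(z\to0,\ z\in K). \tag{4}$$

For $m\ge1$ and $s>m+d/2$, waves satisfy
$$\sup_{\mathbb R^{1+d}}|\partial^\beta w|\lesssim\|w[-1]\|_{X^s},\qquad|\beta|\le m. \tag{5}$$
Indeed, if $w[-1]=(w_0,w_1)$, then $|\partial^\beta w|\lesssim\int|\xi|^{|\beta|}(|\hat w_0|+|\xi|^{-1}|\hat w_1|)\,d\xi$. Use Cauchy–Schwarz, and use $|\hat w_1|\lesssim\|w_1\|_{L^1}$ near $\xi=0$. The remaining case $d=1$, $\beta=0$ follows from d'Alembert's formula.

### 2.2 Taylor expansion in Sobolev norms

Let $J^m_{z_0}w$ be the Taylor polynomial of degree $m$ of $w(z_0+\cdot)$ at $0$. If $w$ is a $C^m$ wave, then $J^m_{z_0}w\in\mathcal W_{<m+1}$.

**Lemma 5.** *Let $n\geq1$ and $s>n+d/2$, and let $w$ be a wave with $A=\|w[-1]\|_{\mathcal H^s(\mathbb R^d)}<\infty$. Then $\|w\|_{C^n(\{|t|\le3\})}\lesssim A$. For $|z_0|\le1$ and $0<h\le2$,*
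$$\|w-(J^n_{z_0}w)(\cdot-z_0)\|_{z_0,h}\lesssim Ah^n\omega(h).$$

*Proof.* For $|t|\le3$ and every space-time multi-index $\beta$, the energy estimate gives
$$\|\langle\xi\rangle^{s-|\beta|}\widehat{\partial^\beta w}(t)\|_{L^2}\lesssim_\beta A.$$
Cauchy–Schwarz gives the first claim. Direct integration gives
$$\int_{|\xi|\le1/h}\langle\xi\rangle^{2n+2-2s}d\xi\simeq\int_{|\xi|\le1/h}|\xi|^{2n+2}\langle\xi\rangle^{-2s}d\xi\simeq h^{-2}\omega(h)^2. \tag{6}$$
Split $w=w_\flat+w_\sharp$ into the frequencies $|\xi|\le1/h$ and $|\xi|>1/h$.

On the first region $h\langle\xi\rangle\le3$. So Cauchy–Schwarz and (6) give
$$h^{|\beta|}|\partial^\beta w_\flat|\lesssim_\beta Ah^n\omega(h)\qquad(|\beta|\ge n+1).$$
By Taylor's formula, the rescaled remainder of $w_\flat$ and each of its derivatives are $O(Ah^n\omega(h))$ on $\{-1\}\times\overline{B_1}$.

For $|\beta|\le n$, Cauchy–Schwarz gives $h^{|\beta|}|\partial^\beta w_\sharp|\lesssim Ah^{s-d/2}$. This bounds the coefficients of the rescaled Taylor polynomial of $w_\sharp$. The data $w_\sharp(z_0+h\,\cdot)[-1]$ have frequencies $|\xi|\ge1$. Their $\mathcal H^s(\mathbb R^d)$ norm is therefore comparable to the homogeneous norm, which is $O(Ah^{s-d/2})$ by scaling. Finally, $h^{s-d/2}\lesssim h^n\omega(h)$. ∎

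### 2.3 Changing the profile over many scales

Fix a radial $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $B_2$.

**Lemma 6.** *Let $n\ge1$, $D\in\mathcal W_n$ and $\varepsilon>0$. There is a wave $w$ with $C_c^\infty$ data such that $w=D$ near $0$, $\|w[-1]\|_{\mathcal H^{n+d/2}(\mathbb R^d)}\le\varepsilon$, and*
$$|w(z)-a(z)D(z)|\le\varepsilon\min(|z|^n,1)\quad\text{on }\mathbb R^{1+d}.$$
*Here $a$ is a function with values in $[0,1]$ that vanishes for $|z|\ge1$. If $D$ is radial, so is $w$.*

*Proof.* Let $\psi$ be the wave with $\psi[0]=\chi D[0]$. It equals $D$ for $|z|\le1$, and it is bounded by (5). Put $\psi_j=2^{-jn}\psi(2^j\cdot)$ for $j\ge1$.

The data $\psi_j[0]$ have constant homogeneous $\mathcal H^{n+d/2}$ norm and tend to $0$ in $L^2\times L^2$. So they tend weakly to $0$ in the Hilbert space $\mathcal H^{n+d/2}$. By the Banach–Saks theorem, there are $j_1<j_2<\cdots$ such that the data of
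$$w_L=\frac1L\sum_{i\le L}\psi_{j_i}$$
tend to $0$ in norm at $t=0$, and hence at $t=-1$. Clearly $w_L=D$ near $0$.

Let $a(z)$ be the proportion of indices $i\le L$ with $2^{j_i}|z|\le1$. These terms contribute exactly $a(z)D(z)$. The others contribute at most
$$\frac{\|\psi\|_\infty}{L}\sum_{j\ge1,\ 2^{-j}<|z|}2^{-jn}\le\frac{2\|\psi\|_\infty}{L}\min(|z|^n,1).$$
Take $w=w_L$ with $L$ large. ∎

**Lemma 7.** *Let $n\geq2$ be even. Then $P_n>0$ away from $0$. If $P\in\mathcal W_n$ is positive away from $0$, there is a wave $v$ such that $v-1$ has $C_c^\infty$ data, $v=P$ near $0$, and $v\gtrsim\min(|z|^n,1)$ on $\mathbb R^{1+d}$.*

*Proof.* We first treat $P_n$. Choose a smooth even $F$, positive away from $0$, with $F(\sigma)=\sigma^n$ for $|\sigma|\le2$ and $F(\sigma)=1$ for $|\sigma|\ge3$. The wave
$$v_0(t,x)=\int_{\mathbb S^{d-1}} F(x\cdot\eta-t)\,d\eta$$
equals $P_n$ for $|z|\le1$. For each $z$, we have $|x\cdot\eta-t|\ge|t|+|x|/2$ on a set of $\eta$ of measure at least $c_d>0$. Hence $v_0\gtrsim\min(|z|^n,1)$. This also proves the first assertion.

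We must make the data compactly supported. We have $v_0[0]=(1+b,0)$. If $d=1$, then $b$ has compact support. If $d\ge2$ and $r=|x|>3$, then
$$b(x)=\frac{c_d'}{r}\int_{-3}^3(F(\sigma)-1)(1-\sigma^2/r^2)^{(d-3)/2}d\sigma .$$
In both cases $|\partial^\beta b|\lesssim_\beta\langle x\rangle^{-1-|\beta|}$.

Let $e_L$ be the wave with $e_L[0]=((1-\chi(\cdot/L))b,0)$. It vanishes for $|z|\le L$. A dyadic partition of unity splits its data into pieces $2^{-j}b_j(2^{-j}x)$, with $2^j\gtrsim L$ and $(b_j)$ bounded in $C_c^\infty$. Scaling and (5) give $|e_L|\lesssim1/L$. So $v=v_0-e_L$ works for large $L$.

For general $P$, add to this $v$ the wave of Lemma 6 with $D=P-P_n$. Up to an error $\varepsilon\min(|z|^n,1)$, the sum equals $(1-a)P_n+aP\gtrsim|z|^n$ for $|z|\le1$, and equals $v$ elsewhere. Take $\varepsilon$ small. ∎

## 3. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Write $U=E(u)$. Invariance gives $u(\lambda z)=\mu u(z)$ for a constant $\mu\in e^{2\pi\mathbb Z}$. By extending $u[-1]$ smoothly from $\overline{B_1}$, we extend $u|_{K_0}$ to a smooth wave near $0$.

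For $z\in K$ we have $u(\lambda^{-j}z)=\mu^{-j}u(z)$, so the extension does not vanish to infinite order at $0$. Let $P\in\mathcal W_n$ be its first nonzero Taylor term. Then
$$(\lambda^n/\mu)^ju(z)=\lambda^{nj}u(\lambda^{-j}z)\to P(z),\qquad z\in K.$$
Since $P\not\equiv0$ on $K$, this forces $\mu=\lambda^n$ and $u=P$. As $U$ is nonconstant, $n\ge1$. The converse is immediate. ∎

**Proof of Theorem 2(a), (b).** Fix a bounded extension operator $\mathcal H^s(B_R)\to\mathcal H^s(\mathbb R^d)$. For $\Theta=(f,g)$, let $w_\Theta$ be the wave whose data are the extension of $(e^f,ge^f)-P[-1]$. Put $u_\Theta=P+w_\Theta$. Since $s-1>d/2$, the map $\Theta\mapsto w_\Theta[-1]$ is smooth, and $\|w_\Theta[-1]\|_{\mathcal H^s}\lesssim\delta$.

*Step 1: the equation for the blowup point.* Let $\Omega$ be a small ball around $0$ such that the cones $K_z$, $z\in\Omega$, have their bases in $B_R$. Put $\mathbf h_q=(q/P)[-1]$, and define
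$$\Phi(\Theta,z,q)=J^{n-1}_z\,u_{\Theta-\mathbf h_q}\in\mathcal W_{<n},\qquad z\in Z\cap\Omega,\ q\in Y.$$
By Lemma 5, $\Theta\mapsto u_\Theta$ is smooth into $C^n(\overline\Omega)$. Evaluation $(v,z)\mapsto v(z)$ is $C^1$ on $C^1(\overline\Omega)\times\Omega$. Hence $\Phi$ is $C^1$, and $\Phi(\Theta_P,0,0)=0$.

We have $\partial_\epsilon e^{\log P-\epsilon q/P}|_{\epsilon=0}=-q$, and $q$ is a wave. By finite speed of propagation,
$$D_{(z,q)}\Phi(\Theta_P,0,0)(v,q)=\partial_vP-q.$$
This is an isomorphism $Z\times Y\to\mathcal W_{<n}$. By the implicit function theorem, there are $\rho$ and $\mathcal U$ such that, for $\Theta\in\mathcal U$, the equation $\Phi=0$ has exactly one solution $(z(\Theta),q(\Theta))$ with $|z|,|q|<\rho$. This solution is $C^1$ in $\Theta$ and of size $O(\delta)$.

Since $q(\Theta_P+\mathbf h_{q'})=q'$ for small $q'\in Y$, the map $\Theta\mapsto q(\Theta)$ is a submersion after shrinking $\mathcal U$. We now show that $\mathcal M=\{q(\Theta)=0\}$.

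*Step 2: necessity.* Let $\Theta\in\mathcal M$, with blowup point $z_0$. By (4), $u_\Theta(z_0+z)=O(|z|^n)$ on $K$. Since $K$ has interior, $J^{n-1}_{z_0}u_\Theta=0$. Thus $q(\Theta)=0$ and $z_0=z(\Theta)$.

*Step 3: sufficiency and the rate.* Suppose $q(\Theta)=0$, and put $z_0=z(\Theta)$ and $Q=J^n_{z_0}u_\Theta$. Then $Q\in\mathcal W_n$, and $Q-P$ is the degree $n$ part of $J^n_{z_0}w_\Theta$. So $|Q-P|\lesssim\delta$, and $Q\in\mathcal C_n$ if $\mathcal U$ is small.

The polynomial $P$ has no Taylor remainder. Lemma 5 applied to $w_\Theta$ therefore gives
$$u_\Theta(z_0+h\,\cdot)=h^n(Q+r_h),\qquad\|r_h[-1]\|_{\mathcal H^s(B_1)}\lesssim\delta\,\omega(h).$$
The function $\omega$ is bounded. After shrinking $\mathcal U$, Sobolev embedding gives $Q+r_h>0$ on $\{-1\}\times\overline{B_1}$ for all $0<h\le1+T$. So $u_\Theta>0$ on $K_{z_0}$, and the solution exists there.

Multiplying the argument of $E$ by $h^n$ is a constant rotation of $\mathbb R^2$. The left side of (2) therefore equals
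$$\|(E(Q+r_h)-E(Q))[-1]\|_{\mathcal H^s(B_1)}.$$
The map $(u_0,u_1)\mapsto(E(u_0),E'(u_0)u_1)$ is Lipschitz near $P[-1]$ in $\mathcal H^s(B_1)$. This proves (2), and hence $\Theta\in\mathcal M$.

Finally, for small $\delta$ and $q$, we have $\Theta-\mathbf h_q\in\mathcal M$ exactly when $\Phi(\Theta,z,q)=0$ for some $z\in Z$ with $|z|<\rho$. This holds exactly when $q=q(\Theta)$. ∎

**Proof of Theorem 2(c).** On waves with $w[0]=(w_0,w_1)\in\mathcal H^s(\mathbb R^d)$, consider the functional $\ell_h(w)=(w-J^n_0w)(-h,0)$. With $e_n(y)=e^{iy}-\sum_{j\le n}(iy)^j/j!$,
$$\ell_h(w)=c_d\int\Big(\hat w_0\operatorname{Re}e_n(h|\xi|)-\hat w_1\frac{\operatorname{Im}e_n(h|\xi|)}{|\xi|}\Big)d\xi .$$
We have $|e_n(y)|\gtrsim y^{n+1}$ on $[0,1]$. By (6),
$$\|\ell_h\|^2\gtrsim\int|e_n(h|\xi|)|^2\langle\xi\rangle^{-2s}d\xi\gtrsim h^{2n}\omega(h)^2.$$
Lemma 5 gives the reverse bound. The norm is attained at a real radial $w$ with $\|w[0]\|_{\mathcal H^s}=1$.

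Put $u=P+c'\delta_1(w-J^n_0w)$ and $\Theta=(\log u)[-1]$. For a small $c'>0$ independent of $h$, we have $\delta\le\delta_1$. Since $J^n_0u=P$, the datum lies in $\mathcal M$, with $z_0=0$ and $Q=P$. At $(-h,0)$ the angles of $U$ and $E(P)$ differ by
$$\log\Big(1+\frac{c'\delta_1\ell_h(w)}{h^nP(-1,0)}\Big)\simeq\delta_1\omega(h).$$
This is small, so it is comparable to $|U-E(P)|$ at that point. Sobolev embedding concludes the proof. ∎

**Proof of Theorem 2(d).** Take $w$ from Lemma 6 with $D=Q-P$, and put $u=P+w$. For small $\varepsilon$,
$$u\ge(1-a)P+aQ-\varepsilon|z|^n>0\quad\text{on }K,$$
and $u=Q$ near $0$. So $E(u)$ blows up at $0$ with profile $Q$.

Let $s=n+d/2$. As $\varepsilon\to0$, we have $u[-1]\to P[-1]$ in $\mathcal H^s(B_R)$. Since $s>d/2$, the space $H^s$ is an algebra of continuous functions acting on $H^{s-1}$. Hence $(\log u)[-1]\to\Theta_P$. ∎

## 4. Proof of Theorem 3

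The map $(f,g)\mapsto(e^f-1,ge^f)$ is a diffeomorphism from $X^s$ onto its open convex subset $\{(w_0,w_1):w_0>-1\}$. We use it to identify data with waves $u=1+w$. Let $\mathbb H=\{t\ge-1\}$.

By (5) and the density of $C_c^\infty$ data, $u\to1$ as $|x|\to\infty$, locally uniformly in $t$. For $d\ge2$, dispersive decay gives in the same way $u\to1$ as $|z|\to\infty$.

By §2.1, $u\in\mathcal G$ exactly when $u>0$ on $\mathbb H$. Taking a negative value on $\mathbb H$ is an open condition. If $u\ge0$ on $\mathbb H$, then $(1-\epsilon)u+\epsilon\in\mathcal G$ for $0<\epsilon<1$. Therefore
$$\mathcal T=\{u:\ u\ge0\text{ on }\mathbb H,\text{ and }u\text{ has a zero in }\mathbb H\}. \tag{7}$$
Let $v_2$ be the wave of Lemma 7 for $P_2$.

**(a)** Each $u\in\mathcal B$ has a first time $T>-1$ at which it has a zero. At such a zero, $\nabla_xu=0$ and $\partial_tu\le0$. Let $\mathcal B_1$ be the set where $\partial_tu<0$ at all these zeros. Taylor's formula shows that their profiles are then positive multiples of $P_1$.

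*Openness.* Let $u_k\to u\in\mathcal B_1$. Since $u$ takes negative values just after time $T$, eventually $u_k\in\mathcal B$, and $\limsup T_k\le T$. The first zeros of $u_k$ stay in a compact set, and accumulate only at first zeros of $u$. By the $C^1$ convergence in (5), eventually $u_k\in\mathcal B_1$.

*Density.* Let $\psi$ be a wave with $C_c^\infty$ data that equals $-t$ near $0$. It is bounded. So for small $\kappa>0$, the wave $v=v_2+\kappa\psi$ is positive on $\{t\le0\}\setminus\{0\}$, with $v(0)=0$ and $\partial_tv(0)<0$. If $z_0$ is a first zero of $u\in\mathcal B$, then $(1-\epsilon)u+\epsilon v(\cdot-z_0)$ lies in $\mathcal B_1$. It tends to $u$ as $\epsilon\to0$.

**(b)** Suppose the solution blows up at $z_0$ with profile $P$. Since $u\in C^n$, (4) shows that $J^n_{z_0}u$ is a positive multiple of $P$. If $P$ takes a negative value, then so does $u$ near $z_0$. Hence $u$ lies in the interior of $\mathcal B$.

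If $P$ is positive away from $0$, then $n$ is even. Take $v$ from Lemma 7 and put $u=v(e^{-2\pi k/n}\,\cdot)$, with $k$ a large integer. Then $u=e^{-2\pi k}P$ on $K_0$, so $E(u)=E(P)$ there. Its angle data lie in $C_c^\infty$, and $u\in\mathcal T$ by (7).

For odd $n$ the polynomial $P_n$ changes sign. For even $n$ it is positive away from $0$, by Lemma 7.

**(c)** Let $\mathcal T_2$ consist of the $u\in\mathcal T$ that have exactly one zero in $\mathbb H$, with positive definite space-time Hessian there. The profile is then the quadratic Taylor term, which lies in $\mathcal C_2$. If $u\in\mathcal T$ vanishes at $z_0\in\mathbb H$, then $(1-\epsilon)u+\epsilon v_2(\cdot-z_0)\in\mathcal T_2$. So $\mathcal T_2$ is dense in $\mathcal T$.

Let $u\in\mathcal T_2$ have its zero at $z_0$. Since $u\to1$ at infinity, there are $c>0$ and a ball $N\subset\mathbb H$ around $z_0$ with $D^2u\ge c$ on $N$ and $u\ge c$ on $\mathbb H\setminus N$. By (5), all nearby $\tilde u$ satisfy these bounds with $c/2$.

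The implicit function theorem gives a critical point $z(\tilde u)\in N$, which is $C^1$ in $\tilde u$. The function $m(\tilde u)=\tilde u(z(\tilde u))=\min_N\tilde u$ is $C^1$, and its differential $w\mapsto w(z_0)$ at $u$ is nonzero. By (7), near $u$ we have $\mathcal T=\mathcal T_2=\{m=0\}$. ∎

## 5. Proof of Theorem 4

### 5.1 Attracting loops: part (a)

The curve $E$ is a loop of $\Gamma_0$, with $\lambda=e^{2\pi}$ and $|E'|=1/\sigma$. Every geodesic of $\Gamma_0$ satisfies
$$(|\gamma|^2-1)''=-2|\gamma'|^2(|\gamma|^2-1).$$
So $V\mapsto p=E\cdot V$ maps the Jacobi fields along $E$ to solutions of $p''+2\sigma^{-2}p=0$. This map is onto, since $V(1)$ and $V'(1)$ are arbitrary. It commutes with dilation by $\lambda$, and its kernel is spanned by $E'$ and $\sigma E'$. The solutions $p$ are spanned by $\sigma^{(1\pm i\sqrt7)/2}$. Hence the two remaining eigenvalues of $M_0$ have modulus $e^{-\pi}$.

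For $\Gamma$ near $\Gamma_0$, let $\gamma_c$ be the geodesic with data $c\in\mathbb R^4$ at $\sigma=1$, and put
$$\Psi(\lambda,c)=\big(\gamma_c(1/\lambda),\ \lambda^{-1}\gamma_c'(1/\lambda)\big)-c.$$
At the loop $E$ we have $\partial_c\Psi=M_0-I$, while $\partial_\lambda\Psi$ is the datum of $-\lambda^{-1}\sigma E'$. The eigenvalue $1$ is algebraically simple, so $D\Psi$ is onto.

A $C^1$-small change of $\Gamma$ is a $C^1$-small change of $\Psi$. The perturbed $\Psi$ therefore has a nearby zero. By ODE uniqueness, the corresponding geodesic extends to a loop. This loop is attracting by continuity of the eigenvalues.

For a Lorentzian metric $g$, the quantity $g(\gamma',\gamma')$ is constant. It is multiplied by $\lambda^2$ over one period, so it vanishes. The map $V\mapsto p=g(V,\gamma')$ sends the Jacobi fields onto the affine functions of $\sigma$, with kernel spanned by $\gamma'$ and $\sigma\gamma'$. It turns $M_0$ into $p\mapsto\lambda^{-1}p(\cdot/\lambda)$, whose eigenvalues are $\lambda^{-1}$ and $\lambda^{-2}$. This proves (a).

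### 5.2 The period map: part (c)

Fix $P\in\mathcal C_n$ and $s>n+d/2$, and put $\mu=\lambda^{1/n}$. We use the standard local theory for semilinear wave equations with $s>1+d/2$. Data near $\gamma(P)[-1]$ in $\mathcal H^s(B_1)$ have a unique solution on $K\cap\{-1\le t\le-1/\mu\}$, and it depends smoothly on the data, uniformly on the time slices. To reduce this to the theory on $\mathbb R^d$, subtract $\gamma(P)$, cut off the nonlinearity outside a neighbourhood of this compact set, and extend the data. Thus
$$\mathcal R:\ U[-1]\mapsto U(\cdot/\mu)[-1]$$
is smooth near its fixed point $\phi_P=\gamma(P)[-1]$. Let $M=D\mathcal R(\phi_P)$.

**Lemma 8.** *$M$ is the sum of a compact operator and an operator of spectral radius less than $1$.*

*Proof.* We remove the first-order terms with a parallel frame. This is a geometric form of the conjugation used in [GHW].

Put $A(\sigma)=\Gamma(\gamma)(\gamma',\cdot)$, and solve $S'+AS=0$ with $S(1)=I$. Let $\mathsf H=S(1/\lambda)$. Periodicity gives $S(\sigma/\lambda)=S(\sigma)\mathsf H$. Since $\gamma'=S\gamma'(1)$, one eigenvalue of $\mathsf H$ is $\lambda$. Call the other $\zeta$.

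The Jacobi equation has the form $V''+2AV'+BV=0$. Liouville's formula gives
$$\det M_0=\lambda^{-2}(\det\mathsf H)^2=\zeta^2.$$
As $\gamma$ is attracting, $|\zeta|^2<\lambda$. Hence $\|\mathsf H^j\|\lesssim\lambda^j$.

The linearization of (3) at $\gamma(P)$ has the form
$$\Box V+2A(P)\,\partial^\alpha P\,\partial_\alpha V+b_0V=0,$$
with $b_0$ a smooth matrix. Substituting $V=S(P)W$ gives $\Box W=bW$, with $b$ smooth. Moreover $V(z/\mu)=S(P(z))\mathsf HW(z/\mu)$. So $M$ is conjugate to the map $W[-1]\mapsto\mathsf HW(\cdot/\mu)[-1]$.

The Duhamel term due to $bW$ is bounded in $\mathcal H^{s+1}$. By Rellich's theorem, this map therefore equals $\mathsf HF$ plus a compact operator. Here $F:w[-1]\mapsto w(\cdot/\mu)[-1]$ is the period map for free waves.

The map $\Pi:w[-1]\mapsto(J^n_0w)[-1]$ is a finite-rank projection on $\mathcal H^s(B_1)$. It is well defined because $w|_{K_0}$ determines the Taylor polynomial. The operators $\mathsf H$, $F$ and $\Pi$ commute. By Lemma 5,
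$$\|(\mathsf HF(I-\Pi))^j\|\lesssim\lambda^j\mu^{-jn}\omega(\mu^{-j})=\omega(\mu^{-j}),$$
which decays exponentially in $j$. Since $\mathsf HF\Pi$ has finite rank, the lemma follows. ∎

By the analytic Fredholm theorem, there is $r\in(0,1)$ such that $M$ has no spectrum on the circle of radius $r$, and the spectral subspace outside this circle is finite-dimensional.

The strong stable manifold theorem [HPS, §5] states the following. Suppose the derivative of a smooth map of a Banach space at a fixed point has no spectrum on a circle of radius $r<1$. Then there is a local $C^1$ manifold, tangent to the spectral subspace inside the circle, on which orbits converge to the fixed point at rate $O(r^j)$.

Apply this to $\mathcal R$. Each such orbit glues to a solution on $K_0$. Lipschitz dependence over one period gives the estimate for all $h$. This proves (c).

### 5.3 The ground state: part (b)

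Now let $P=P_1$, so that $\mu=\lambda$.

*Step 1: the spectrum.* The linearized equation has coefficients independent of $x$. So $M$ preserves the finite-dimensional space $\mathcal P_m$ of data that are polynomials in $x$ of degree at most $m$. The coefficients of degree $m$ solve the Jacobi equation. Therefore $M$ acts on $\mathcal P_m/\mathcal P_{m-1}$ as a direct sum of copies of $\lambda^{-m}M_0$, one for each monomial.

By Lemma 8, the spectral projection for the spectrum of modulus at least $1$ has finite rank. It preserves each $\mathcal P_m$, and $\bigcup_m\mathcal P_m$ is dense. Hence its range consists of polynomial data.

Since $\gamma$ is attracting, this part of the spectrum consists of $\lambda$ with algebraic multiplicity $1$, and $1$ with algebraic multiplicity $d+1$. The eigenvector for $\lambda$ is $\mathbf e=\gamma'(P_1)[-1]$. The eigenvectors for $1$ are $(q\gamma'(P_1))[-1]$, $q\in\mathcal W_1$. They span the tangent space of the manifold of fixed points $\{\phi_Q:Q\in\mathcal C_1\}$.

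Let $\mathcal S$ be the remaining spectral subspace. Give it an equivalent norm in which $\|M|_{\mathcal S}\|<1$.

*Step 2: invariant cones.* Use the local coordinates $\phi=\phi_Q+a\mathbf e+y$, with $a\in\mathbb R$ and $y\in\mathcal S$. The map $\mathcal R$ is $C^1$ and fixes every point $(Q,0,0)$. So, for any $\kappa>0$, on a small neighbourhood $N$ of $\phi_{P_1}$,
$$\|\mathcal R(Q,a,y)-(Q,\lambda a,My)\|\le\kappa(|a|+\|y\|).$$
Choose $\kappa$ with $\vartheta:=\|M|_{\mathcal S}\|+2\kappa<1<\lambda-2\kappa$. The open sets $D_\pm=\{\pm a>\|y\|\}$ then satisfy $\mathcal R(N\cap D_\pm)\subset D_\pm$.

At a point of $N\setminus(D_+\cup D_-)$, the map $\mathcal R$ multiplies $\|y\|$ by at most $\vartheta$, and moves the point by $O(\|y\|)$. Consider an orbit starting $O(\delta)$-close to $\phi_{P_1}$. It stays $O(\delta)$-close up to and including its first visit to $D_+\cup D_-$. If there is no such visit, it converges to some $\phi_{Q_\infty}$ at rate $O(\delta\vartheta^j)$.

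*Step 3: the blowup time.* We use a shooting argument, and may assume $\delta>0$. For data $(U_0,\dot U_0)$ as in (b) and small $T$, put
$$\phi^T=\big(U_0((1+T)\,\cdot),\ (1+T)\dot U_0((1+T)\,\cdot)\big)\in\mathcal H^s(B_1).$$
These are the data of $U(z_0+(1+T)\,\cdot)$, where $z_0=(T,0)$. They depend continuously on $T$, and
$$\phi^T=\phi_{P_1}+T(0,-\gamma'(1))+O(\delta),\qquad(0,-\gamma'(1))=(P_1\gamma'(P_1))[-1]-\mathbf e .$$
The coordinates of $\phi^T$ therefore satisfy $a=-T+O(\delta+T^2)$ and $\|y\|=O(\delta+T^2)$. For a large fixed $C_0$ and small $\delta$, this gives $\phi^{\mp C_0\delta}\in D_\pm$.

Let $I_\pm$ be the set of $T\in[-C_0\delta,C_0\delta]$ whose orbit visits $D_+\cup D_-$, with the first visit in $D_\pm$. These two sets are disjoint and nonempty. They are relatively open, by continuity and the invariance of the cones. The interval is connected, so some $T$ lies in neither.

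For this $T$, Step 2 gives
$$\|\mathcal R^j\phi^T-\phi_{Q_\infty}\|\lesssim\delta\vartheta^j,\qquad|Q_\infty-P_1|\lesssim\delta.$$
Glue the successive periods and use Lipschitz dependence on each. This proves (b), with $Q=Q_\infty/(1+T)$ and $\varepsilon=\log(1/\vartheta)/\log\lambda$. ∎

## References

- [DM] R. Donninger, F. Moscatelli, *Blowup stability of wave maps without symmetry*, arXiv:2601.19516.
- [DSW] R. Donninger, B. Schörkhuber, A. Wittenstein, *Stable blowup for supercritical wave maps into perturbed spheres*, arXiv:2503.04425.
- [GHW] I. Glogić, D. Hilditch, D. Wallauch, *Existence and stability of discretely self-similar blowup for a wave maps type equation*, arXiv:2512.16623.
- [HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer, 1977.
- [K] S. Klainerman, *Global existence for nonlinear wave equations*, Comm. Pure Appl. Math. 33 (1980), 43–101.
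- [KL] I. Kadar, W. Li, *Scattering and stability for ODE-type blow-up surfaces for focusing nonlinear wave equations*, arXiv:2602.02715.
- [LR] J. Liu, F. Raees, *Stable self-similar blow-up in nonlinear wave equations with quadratic time-derivative nonlinearities*, arXiv:2511.13504.
- [O] M. Ostermann, *Stable blowup for focusing semilinear wave equations in all dimensions*, arXiv:2304.08187.
- [SVH] I. Suárez Fernández, R. Vicente, D. Hilditch, *A semi-linear wave model for critical collapse*, arXiv:2007.13764.
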